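# Bernstein theorems for spacelike stationary graphs in Minkowski space: arbitrary codimension and arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Wang and Yang determined the range of the area element $W$ of an entire spacelike stationary surface in $\mathbb R^4_1$. We extend their theorem to every codimension. Every non-affine graph satisfies $\inf W\cdot\sup W\ge1$, with equality exactly when its defining map takes values in a Lorentzian plane. We then treat graphs of every dimension $n$ in $\mathbb R^{n+2}_1$. We prove a Bernstein theorem under a bound on $W$ that contains both Moser's theorem and the Calabi–Cheng–Yau theorem. We deduce that a stationary graph with bounded gradient and $\inf W>0$ is affine, with no smallness assumption.

## 1. Introduction

Let $\mathbb R^m_1$ be Minkowski space, with timelike last coordinate, and let $n\ge2$. Call a smooth map $f:\mathbb R^n\to\mathbb R^m_1$ a *solution* if its graph $M\subset\mathbb R^{n+m}_1$ is spacelike and stationary (has zero mean curvature vector). Equivalently,
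$$g=dx^2+\langle df,df\rangle$$
is positive definite and all ambient coordinates are $g$-harmonic. Put $W=\sqrt{\det g}$. We write $D$ for Euclidean derivatives and $\nabla,\Delta$ for the operators of $g$. Since the $x_i$ are harmonic, $\Delta=g^{ij}\partial_i\partial_j$.

A solution has *null type* if $f=h\ell+c$, where $\ell\neq0$ is a null vector, $c$ is constant, and $h$ is a non-affine harmonic function on $\mathbb R^n$. In that case $g=dx^2$.

### Known results

For $n=2$, Ma, Wang and Yang [MWY] proved the following.

- If $m=2$, a solution is affine, or has null type, or $W$ has range $[1/r,r]$ for some $r>1$ and takes each value infinitely often (Theorem 4.1).
- For any $m$, a solution with $W\le1$ everywhere is affine or has null type (Theorem 5.1).
- For $m\ge3$, every number $\ge1$ occurs as $\inf W\cdot\sup W$ (Proposition 5.1).

Later work gives structure theorems via Gauss maps [OCY] and curvature estimates [NWW], both for surfaces in $\mathbb R^4_1$.

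In higher dimensions, entire minimal hypersurface graphs with bounded gradient are affine [Mo], and the bound cannot be dropped for $n\ge8$ [BDG]. Euclidean results in higher codimension, such as [HJW], assume a small slope. Entire maximal hypersurfaces are affine [CY], and so are entire stationary graphs with negative definite normal bundle [JX]. All these theorems concern a definite normal bundle. I know of no earlier theorem of this kind for $n\ge3$ with a Lorentzian normal bundle.

### New results

Let $n=2$. By [MWY, Theorem 3.1], a linear change of the coordinates $x_1,x_2$ makes them isothermal. So after a rotation of $\mathbb R^2$ there is a constant $r\ge1$ with
$$g=W|dz|^2,\qquad z=r^{1/2}x_1+ir^{-1/2}x_2 .$$
The map $\alpha=2\,\partial f/\partial z:\mathbb C\to\mathbb C^m$ is holomorphic. We extend $\langle\cdot,\cdot\rangle$ complex bilinearly.

**Theorem A.** *Let $f:\mathbb R^2\to\mathbb R^m_1$ be a non-affine solution. Then $W\ge1/r$ everywhere, and the set $\{W\ge r\}$ is unbounded. Exactly one of the following holds.*

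1. *$W$ is constant, $M$ is flat, and $\alpha=\alpha_0+\zeta\ell$. Here $\zeta$ is entire, $\ell$ is a real null vector, and $\alpha_0\in\mathbb C^m$ is orthogonal to $\ell$.*
2. *$\alpha=\xi+e^{\beta}\ell_1-e^{-\beta}\ell_2$. Here $\beta$ is entire and nonconstant, $\ell_1,\ell_2$ are real null vectors with $\langle\ell_1,\ell_2\rangle<0$, and $\xi$ is a real vector orthogonal to both. The range of $W$ is $[1/r+\langle\xi,\xi\rangle,\ r]$, and each value is taken on an unbounded set.*
3. *$W$ is nonconstant and $\sup W>r$.*

*Moreover*
$$\inf W\cdot\sup W\ge1,$$
*with equality if and only if $f(\mathbb R^2)$ lies in an affine Lorentzian $2$-plane.*

For $m=2$ this gives [MWY, Theorem 4.1]. It also shows that the products in [MWY, Proposition 5.1] are the only finite ones that occur for non-affine graphs. The next corollary extends [MWY, Theorem 5.1] to all dimensions and needs the hypothesis only near infinity.

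**Corollary A′.** *Let $f:\mathbb R^n\to\mathbb R^m_1$ be a solution. Suppose that, outside a compact set, the projection $M\to\mathbb R^n$ does not decrease area on any tangent $2$-plane. (For $n=2$ this means $W\le1$ there.) Then $f$ is affine or has null type.*

For $n\ge3$, no pinching $p\le W\le q$ with $p<q$ implies flatness, even when $m=2$ (Section 6). The following two theorems hold instead.

**Theorem B.** *Let $f=(y,t):\mathbb R^n\to\mathbb R^2_1$ be a solution. If*
$$W^2\le\Lambda\,(1-|Dt|^2)$$
*for some constant $\Lambda\ge1$, then $f$ is affine.*

The case $t=0$ is Moser's theorem. When $y=0$ the hypothesis holds automatically, and we recover the Calabi–Cheng–Yau theorem. Neither completeness nor uniform ellipticity is assumed.

**Theorem C.** *Let $f:\mathbb R^n\to\mathbb R^2_1$ be a solution with $\Lambda^{-1}dx^2\le g\le\Lambda\,dx^2$ for some $\Lambda$. (For $n=2$ this is automatic.) Exactly one of the following holds.*

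1. *$f$ is affine.*
2. *$f$ has null type.*
3. *The quotient $\langle f(x)-f(x'),f(x)-f(x')\rangle/|x-x'|^2$ takes every real value.*

*In particular, if $M$ has no timelike chord, then (1) or (2) holds.*

**Corollary C′.** *Every solution $f:\mathbb R^n\to\mathbb R^2_1$ with bounded gradient and $\inf W>0$ is affine.*

## 2. Surfaces of arbitrary codimension

Write $\alpha=P+iQ$. The derivatives of $f$ with respect to $\operatorname{Re}z$ and $\operatorname{Im}z$ are $P$ and $-Q$. So $g=W|dz|^2$ reads
$$W=r^{-1}+\langle P,P\rangle=r+\langle Q,Q\rangle,\qquad\langle P,Q\rangle=0. \tag{2.1}$$
Equivalently,
$$\langle\alpha,\alpha\rangle=r-r^{-1},\qquad\langle\alpha,\bar\alpha\rangle=2W-r-r^{-1}. \tag{2.2}$$

The main step is the following lemma. The idea of factoring functions that are real on a common curve comes from Stephenson [St].

**Lemma 2.1.** *Let $\alpha:\mathbb C\to\mathbb C^m$ be holomorphic and nonconstant, with $\langle\operatorname{Im}\alpha,\operatorname{Im}\alpha\rangle\le0$ everywhere. Then*
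$$\alpha=\xi+\zeta\ell_1\qquad\text{or}\qquad\alpha=\xi+e^\beta\ell_1-e^{-\beta}\ell_2,$$
*with real vectors $\xi,\ell_1,\ell_2$ and a nonconstant entire function $\zeta$ or $\beta$.*

*Proof.* Let $\mathcal S$ be the set of all germs of irreducible analytic curves in $\mathbb C^m$, and let $j:\mathcal S\to\mathbb C^m$ send a germ to its base point. We use three standard facts about curve germs.

- Each irreducible germ has an injective (Puiseux) parametrization by a disc, and every holomorphic map from a disc into the germ factors through it.
- Two distinct irreducible germs at a point have isolated intersection.
- The image of a nonconstant holomorphic germ of one variable is an irreducible curve germ.

Hence the parametrizations are charts that make each component of $\mathcal S$ a Hausdorff Riemann surface, on which $j$ is holomorphic and locally injective. Also $\alpha=j\circ\tilde\alpha$ for a holomorphic map $\tilde\alpha$ from $\mathbb C$ into one component $S$. Complex conjugation induces an antiholomorphic involution $\iota$ of $\mathcal S$ with $j\circ\iota=\bar j$.

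The surface $S$ is noncompact, since $j$ is nonconstant, and it receives a nonconstant holomorphic map from $\mathbb C$. By uniformization, $S$ is $\mathbb C$ or $\mathbb C^*$. The image of $\tilde\alpha$ is then dense. So, with $v=\operatorname{Im}j_m$, the Euclidean norm satisfies
$$|\operatorname{Im}j|\le\sqrt2\,|v|\quad\text{on }S. \tag{2.3}$$
By Liouville's theorem $v\circ\tilde\alpha$ is nonconstant and therefore has a zero. So $Z=\{v=0\}\subset S$ is nonempty. It has no isolated points because $v$ is harmonic.

By (2.3), $j$ is real on $Z$. Thus each germ in $Z$ has non-isolated intersection with its conjugate, and so equals it. Conversely, $j$ is real at fixed points of $\iota$. Therefore $\iota(S)=S$, and $Z$ is exactly the fixed set of $\iota$ in $S$.

In a suitable coordinate $w$, either $\iota(w)=\bar w$, or $S=\mathbb C^*$ and $\iota(w)=1/\bar w$. In the second case $j_m$ maps the punctured unit disc into a half-plane, so it extends holomorphically to $0$. Since $v=0$ on the unit circle, we get $v\equiv0$, a contradiction.

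Thus $j=\sum c_kw^k$ with $c_k\in\mathbb R^m$, and $v$ has a fixed sign in the upper half-plane. For $k\ge1$ and $\rho>0$,
$$c_k\rho^k-c_{-k}\rho^{-k}=\frac2\pi\int_0^\pi\operatorname{Im}j(\rho e^{i\theta})\sin k\theta\,d\theta .$$
By (2.3) and $|\sin k\theta|\le k\sin\theta$, the norm of the right side is at most
$$Ck\Big|\int_0^\pi v(\rho e^{i\theta})\sin\theta\,d\theta\Big|\le C'k(\rho+\rho^{-1}).$$
Letting $\rho\to\infty$ and $\rho\to0$ gives $c_{\pm k}=0$ for $k\ge2$. If $S=\mathbb C$, then also $c_{-1}=0$. If $S=\mathbb C^*$, write $\tilde\alpha=e^\beta$. ∎

**Proof of Theorem A.**

*The two bounds.* By (2.1), $\langle Q,Q\rangle\le\langle P,P\rangle$. Two timelike vectors cannot be orthogonal, so $\langle P,P\rangle\ge0$. Hence $W\ge1/r$.

If the harmonic function $Q_m$ is nonconstant, its zero set is unbounded, and $W\ge r$ on that set. If $Q_m$ is constant, another component of $Q$ is nonconstant, and then $W$ is unbounded. In both cases $\{W\ge r\}$ is unbounded.

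*Suppose $W$ is constant.* The function $\langle\alpha(z),\overline{\alpha(w)}\rangle$ is holomorphic in $(z,\bar w)$. By (2.2) it is constant for $w=z$, so it is constant. Hence $\langle\alpha'(z),\overline{\alpha'(w)}\rangle=0$ for all $z,w$.

A Hermitian form of index one has no totally isotropic $2$-plane. So $\alpha=\alpha_0+\zeta\gamma$ with a fixed $\gamma\ne0$ satisfying $\langle\gamma,\bar\gamma\rangle=0$. By (2.2), $\langle\gamma,\gamma\rangle=\langle\gamma,\alpha_0\rangle=0$. Thus $\operatorname{Re}\gamma$ and $\operatorname{Im}\gamma$ are orthogonal and have zero length, so they are parallel. This is case (1).

*Suppose $W$ is nonconstant and $W\le r$.* By (2.1), Lemma 2.1 applies. In its first alternative, (2.2) makes $\ell_1$ null, so $W\equiv r$, which is excluded. In its second alternative, comparing coefficients of powers of $e^\beta$ in (2.2) gives
$$\langle\ell_i,\ell_i\rangle=\langle\ell_i,\xi\rangle=0,\qquad\langle\xi,\xi\rangle+\mu=r-r^{-1},\qquad\text{where }\mu=-2\langle\ell_1,\ell_2\rangle .$$
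Since $Q=\sin(\operatorname{Im}\beta)\,(e^{\operatorname{Re}\beta}\ell_1+e^{-\operatorname{Re}\beta}\ell_2)$, we get
$$W=r-\mu\sin^2(\operatorname{Im}\beta).$$
Hence $\mu>0$. Every level set of $\operatorname{Im}\beta$ is nonempty and unbounded, so this is case (2). The only remaining possibility is case (3).

*The product.* The two bounds give $\inf W\cdot\sup W\ge1$. Equality means $\inf W=1/r$ and $\sup W=r$, which excludes case (3). In case (2) it forces $\xi=0$, so $f$ takes values in a translate of $\operatorname{span}(\ell_1,\ell_2)$. In case (1) it forces $W=r=1$. Then $P,Q$ have zero length and lie in $\ell^\perp$, so they are multiples of $\ell$. Thus $f$ has null type, and its image lies in a Lorentzian plane.

Conversely, suppose that $f$ takes values in a Lorentzian plane. We may assume $m=2$. The orthogonal vectors $P,Q$ cannot both have positive length, so $\langle Q,Q\rangle\le0$ and $W\le r$. In case (2), $\xi=0$. In case (1), $\ell^\perp=\mathbb R\ell$, so (2.1) gives $W=r=1/r$. Either way the product is $1$. ∎

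**Proof of Corollary A′.** Let $n=2$ and let $f$ be non-affine. Since $\{W\ge r\}$ is unbounded, $r=1$. Then $W\ge1$ everywhere, so $W=1$ outside a compact set. By (2.2), $W$ is real analytic, so $W\equiv1$. As shown above, $f$ then has null type.

Let $n\ge3$ and write $f=(A,t)$ with $A\in\mathbb R^{m-1}$. Work outside the compact set. On $\ker dt$, which has dimension at least $2$, we have $g=dx^2+|dA|^2$. The hypothesis therefore forces $dA=0$ on $\ker dt$.

If $dt\equiv0$ in this region, $f$ is constant by unique continuation for harmonic functions. Otherwise $f=\gamma(t)$ for a curve $\gamma$ near a point where $dt\neq0$, and $0=\Delta f=\gamma''|\nabla t|^2$. So $f=t\xi+c$ locally, and globally by unique continuation. The hypothesis on a $2$-plane containing $Dt$ gives $\langle\xi,\xi\rangle\le0$. If $\xi$ is null, then $g=dx^2$ and $t$ is harmonic. If $\xi$ is timelike, $f$ is affine by [CY] or Theorem B. ∎

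## 3. A curvature estimate in codimension two

Let $M^n\subset\mathbb R^{n+2}_1$ be spacelike and stationary, with second fundamental form $B$. Choose local null normals $\ell_\pm$ with $\langle\ell_+,\ell_-\rangle=1$. Define $\chi^\pm$ and the $1$-form $\omega$ by
$$\chi^\pm=\langle B,\ell_\pm\rangle,\qquad\nabla^\perp\ell_\pm=\pm\,\omega\,\ell_\pm .$$
Then $B=\chi^+\ell_-+\chi^-\ell_+$, and both $\chi^\pm$ are trace-free.

Put $\hat\nabla=\nabla-\omega$ and $\hat\Delta=\operatorname{tr}\hat\nabla^2$. By the Codazzi equation, $\hat\nabla\chi^+$ is totally symmetric, and hence trace-free. Each formula below has a counterpart with $+$ and $-$ exchanged and $\omega$ replaced by $-\omega$.

For a constant vector $e$ with tangential part $e^T$, put $F_\pm=\langle e,\ell_\pm\rangle$. The Weingarten formula and $\nabla e^T=\langle B,e\rangle$ give
$$\hat\nabla F_+=-\chi^+(e^T,\cdot),\qquad\hat\Delta F_+=-|\chi^+|^2F_--\langle\chi^+,\chi^-\rangle F_+ . \tag{3.1}$$
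For functions $U$ and $F\ne0$, the product rule gives
$$\Delta\frac UF+2\Big\langle\frac{\hat\nabla F}F,\nabla\frac UF\Big\rangle=\frac{F\hat\Delta U-U\hat\Delta F}{F^2}. \tag{3.2}$$

We need an inequality of Simons type.

**Lemma 3.1.** *Where $\chi^+\neq0$, we have $\hat\Delta|\chi^+|\ge-2\langle\chi^+,\chi^-\rangle|\chi^+|$.*

*Proof.* At a point, choose an orthonormal basis with $\chi^+_{ij}=\lambda_i\delta_{ij}$, and put $\mu_i=\chi^-_{ii}$. By the Gauss equation, the sectional curvatures are $K_{ij}=\lambda_i\mu_j+\lambda_j\mu_i$ for $i\ne j$. The Codazzi and Ricci identities give
$$\langle\chi^+,\hat\Delta\chi^+\rangle=\sum\chi^+_{ij}[\hat\nabla_k,\hat\nabla_i]\chi^+_{kj}=\frac12\sum_{i\ne j}K_{ij}(\lambda_i-\lambda_j)^2 .$$
The term containing $d\omega$ vanishes, since it pairs $d\omega$ with the symmetric matrix $(\chi^+)^2$. As $\sum\lambda_i=\sum\mu_i=0$, the right side equals $-2|\chi^+|^2\langle\chi^+,\chi^-\rangle$.

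Finally, with $\chi_0=\chi^+/|\chi^+|$, we have $\langle\chi_0,\hat\Delta\chi^+\rangle=\hat\Delta|\chi^+|-|\chi^+||\nabla\chi_0|^2$. ∎

Now let $e$ be a unit spacelike vector and assume
$$\langle e^\perp,e^\perp\rangle=1-|e^T|^2\ge\Lambda^{-1}\quad\text{on }M. \tag{3.3}$$
Since $\langle e^\perp,e^\perp\rangle=2F_+F_-$, we can normalize the null normals by $F_+=F_-=:F>0$. This determines them up to order. In this section and the next, $c$ and $C$ denote positive constants depending only on $n$ and $\Lambda$.

**Proposition 3.2.** *Assume (3.3). If the closed intrinsic ball $\bar B_R(p)$ is compact, then*
$$|\chi^+|+|\chi^-|+|\omega|\le C/R\quad\text{at }p.$$
*In particular, a complete connected $M$ satisfying (3.3) is an affine plane.*

*Proof.* By (3.1) and its counterpart,
$$|\nabla\log F\mp\omega|\le C|\chi^\pm|. \tag{3.4}$$
So it suffices to estimate $\chi^\pm$.

*A differential inequality.* Adding the second equation of (3.1) to its counterpart gives
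$$\Delta F=-\Big(|\omega|^2+\tfrac12|\chi^++\chi^-|^2\Big)F .$$
Put $\mathcal L=\Delta+2\langle\nabla\log F-\omega,\nabla\,\cdot\,\rangle$ and $\psi=(2F^2)^{-1}\in[1,\Lambda]$. Then
$$\mathcal L\psi=\psi\big(|\chi^++\chi^-|^2+2|\omega+\nabla\log F|^2\big).$$
Hence $k=-\frac12\log(2\Lambda-\psi)$ satisfies
$$\mathcal Lk\ge\frac1{4\Lambda}|\chi^++\chi^-|^2+2|\nabla k|^2. \tag{3.5}$$
Let $\varphi=|\chi^+|\psi^{1/2}$. Where $\chi^+\neq0$, Lemma 3.1, (3.1) and (3.2) give
$$\mathcal L\log\varphi\ge|\chi^+|^2-\langle\chi^+,\chi^-\rangle-|\nabla\log\varphi|^2. \tag{3.6}$$

Using a weight of the kind introduced by Ecker and Huisken [EH], set
$$G_\pm=|\chi^\pm|\Big(\frac\psi{2\Lambda-\psi}\Big)^{1/2},\qquad G=\max(G_+,G_-).$$
The function $G$ is globally defined, continuous, and comparable to $|\chi^+|+|\chi^-|$.

At a point where $G=G_+>0$ we have $|\chi^+|\ge|\chi^-|$, and therefore
$$|\chi^+|^2-\langle\chi^+,\chi^-\rangle\ge\tfrac12|\chi^+-\chi^-|^2 .$$
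Also $\log G_+=\log\varphi+k$, so $|\nabla\log\varphi|^2\le2|\nabla\log G_+|^2+2|\nabla k|^2$. Adding (3.5) and (3.6) gives, at such a point,
$$\mathcal L\log G_+\ge\frac1{2\Lambda}|\chi^+|^2-2|\nabla\log G_+|^2 .$$
We absorb the drift term using (3.4) and obtain
$$\Delta\log G_+\ge c\,G_+^2-C|\nabla\log G_+|^2\qquad\text{wherever }G=G_+>0. \tag{3.7}$$

*Localization.* Assume $G(p)>0$. Let $q$ maximize $(R-d(p,\cdot))G$ on $\bar B_R(p)$, and put $2\rho=R-d(p,q)$. Then $RG(p)\le2\rho G(q)$, and $G\le2G(q)$ on $\bar B_\rho(q)$. Rescale so that $G(q)=1$. It remains to prove $\rho\le C$.

By the Gauss equation, $\operatorname{Ric}\ge-C$ on $\bar B_\rho(q)$. By Laplacian comparison, $\eta=1-d(q,\cdot)^2/\rho^2$ satisfies
$$|\nabla\eta|\le2/\rho,\qquad\Delta\eta\ge-C(\rho^{-2}+\rho^{-1})$$
there, in Calabi's barrier sense.

At a maximum point of $\eta G$ in this ball we have $\eta G\ge1$, so $G\ge1$ and $\eta\ge\frac12$. Label the normals so that $G=G_+$ at that point. Then $\log\eta+\log G_+$ has a local maximum there, and (3.7) yields
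$$0\ge c-C(\rho^{-2}+\rho^{-1}).$$
Thus $\rho\le C$. ∎

## 4. Completeness and the proof of Theorem B

Let $\Sigma\subset\mathbb R^{n+1}_1$ be an entire spacelike graph with induced metric $\bar g$. Call $\Sigma$ *admissible* if its second fundamental form is trace-free with respect to some metric $g$ with $\bar g\le g\le\Lambda\bar g$. Every timelike line meets an entire spacelike graph exactly once. So admissibility is preserved by Lorentz transformations, as well as by translations and dilations.

The first lemma adapts the light-ray argument of Bartnik and Simon [BS].

**Lemma 4.1.** *Let $t_k\to t$ locally uniformly on $\mathbb R^n$, where the graphs of the $t_k$ are admissible. If the graph of $t$ contains a null segment, then it is a null hyperplane.*

*Proof.* For $\varepsilon>0$ put
$$w(x)=\int_0^{|x|}(1+\varepsilon s^{2n\Lambda})^{-1/2}\,ds,$$
and let $w'$ be its radial derivative. Relative to the metric $dx^2-dw^2$, the Hessian $D^2w$ has the eigenvalue $-n\Lambda w'/|x|$ once and the eigenvalue $w'/|x|$ with multiplicity $n-1$.

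At a local maximum $x\ne0$ of $t_k-w$, the two graphs would have the same induced metric. With the metric $g$ belonging to $t_k$, we would get
$$0=g^{ij}\partial_{ij}t_k\le g^{ij}\partial_{ij}w\le\big((n-1)-n\big)w'/|x|<0 .$$
So the maximum of $t_k-w$ on a Euclidean ball $\bar B_R(0)$ is attained on $\{0\}\cup\partial B_R$. The same then holds for $t-w$.

The function $t$ is $1$-Lipschitz. After a translation and a rotation, $t(se_1)=s$ for $|s|\le\delta$. Let $R>\delta$.

Suppose $t<R$ on $\partial B_R$. For small $\varepsilon$ we then have $t\le w$ on $\{0\}\cup\partial B_R$, and hence on $B_R$. This contradicts $t(\delta e_1)=\delta>w(\delta e_1)$. So $t(x)=R$ for some $x$ with $|x|=R$. Then
$$R+\delta=t(x)-t(-\delta e_1)\le|x+\delta e_1|,$$
which forces $x=Re_1$.

The same argument applies to $-t(-x)$. Hence $t(se_1)=s$ for all real $s$. Letting $s\to\infty$ in
$$s-|x-se_1|\le t(x)\le-s+|x+se_1|$$
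gives $t=x_1$. ∎

For $p,q\in\Sigma$ put $\tau(p,q)=\langle p-q,p-q\rangle\ge0$. The function $\tau(p,\cdot)$ is proper. To see this, take $p=0$. On the unit sphere $|t|\le1-\delta$ for some $\delta>0$. Hence $|t|\le|x|-\delta$ and $|x|^2-t^2\ge\delta|x|$ for $|x|\ge1$.

The next lemma is analogous to the engulfing property of Monge–Ampère sections.

**Lemma 4.2.** *There is $C_0=C_0(n,\Lambda)>1$ such that on every admissible $\Sigma$,*
$$\tau(q,q')\le C_0\max\{\tau(p,q),\tau(p,q')\}.$$

*Proof.* Normalize so that $p=0$ and the maximum is $1$. Let $S=\{q\in\Sigma:\langle q,q\rangle\le1\}$, and let $R(S)\in[1,\infty)$ be the largest Euclidean norm of a point of $S$. After a Lorentz transformation we may assume
$$R(S)\le2R(LS)\quad\text{for every Lorentz transformation }L. \tag{4.1}$$
Since $\tau(q,q')\le4R(S)^2$, it suffices to bound $R(S)$.

Suppose $R_k=R(S_k)\to\infty$ along a sequence satisfying (4.1). By Arzelà–Ascoli, a subsequence of $\Sigma_k/R_k$ converges to a $1$-Lipschitz entire graph $\Sigma_\infty$ through $0$. Every limit point of the sets $S_k/R_k$ lies in $\Sigma_\infty$, in the closed unit ball, and on the light cone.

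One of these limit points has norm $1$. By the Lipschitz bound, $\Sigma_\infty$ contains the null segment joining it to $0$. By Lemma 4.1, $\Sigma_\infty=\ell^\perp$ for a null vector $\ell$. This hyperplane meets the light cone in $\mathbb R\ell$, so all the limit points lie in $\mathbb R\ell$.

A boost $L$ with $L\ell=\ell/4$ now gives $\limsup R(LS_k)/R_k\le\frac14$. This contradicts (4.1). ∎

**Proof of Theorem B.** Let $\Sigma\subset\mathbb R^{n+1}_1$ be the graph of $t$. It is spacelike by hypothesis, with metric $\bar g=g-dy^2$. For $e=\partial_y$,
$$1-|e^T|^2=1-|\nabla y|^2=\frac{\det\bar g}{\det g}=\frac{1-|Dt|^2}{W^2}\ge\Lambda^{-1}.$$
So (3.3) holds and $\bar g\le g\le\Lambda\bar g$. Since $g^{ij}\partial_{ij}t=0$, the graph $\Sigma$ is admissible. By Proposition 3.2 it suffices to show that $M$ is complete.

Suppose it is not. Fix $p\in M$, and let $R<\infty$ be the largest radius of an open ball about $0$ on which $\exp_p$ is defined. By the Hopf–Rinow argument, $\bar B_\rho(p)$ is compact for $\rho<R$, and some unit speed geodesic $\gamma:[0,R)\to M$ from $p$ eventually leaves every compact set.

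The vector $N=(\ell_+-\ell_-)/\sqrt2$ is orthogonal to $e$, so it is a unit timelike normal of $\Sigma$. As a map into hyperbolic space it satisfies
$$|dN|^2=\tfrac12|\chi^+-\chi^-|^2+|\omega|^2 .$$
By Proposition 3.2, $|dN|\le C/(R-s)$ at $\gamma(s)$.

Put $\vartheta=C_0^{-1/2}$ and $s_k=R(1-\vartheta^k)$. Let $p_k\in\Sigma$ be the projection of $\gamma(s_k)$. On $[s_k,s_{k+1}]$, the normal $N$ moves a hyperbolic distance at most $C\log(1/\vartheta)$. The velocity of the projected curve is orthogonal to $N$ and has Minkowski length at most $1$. So on this interval its Euclidean length is at most $C$, measured in a Lorentz frame with time axis $N(\gamma(s_k))$. Therefore
$$\tau(p_k,p_{k+1})\le CR^2\vartheta^{2k}=CR^2C_0^{-k}.$$
Repeated use of Lemma 4.2 gives
$$\tau(p_0,p_k)\le\max_{0\le i<k}C_0^{\,i+1}\tau(p_i,p_{i+1})\le CC_0R^2 .$$
Since $\tau(p_0,\cdot)$ is proper, the points $p_k$ stay in a compact set. So do the points $\gamma(s_k)$, a contradiction. ∎

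## 5. Proof of Theorem C

The operator $W\Delta=\partial_i(Wg^{ij}\partial_j)$ is now uniformly elliptic on $\mathbb R^n$. In this section $B_R$ is a Euclidean ball and $\operatorname{avg}$ is the Lebesgue average. We use the following De Giorgi–Nash–Moser estimates for smooth $\phi\ge0$ on $\mathbb R^n$ [HL, Chapter 4]. Their constants do not depend on the ball.

- **(E1)** If $\Delta\phi\ge0$, then $\sup_{B_R}\phi^q\le C_q\operatorname{avg}_{B_{2R}}\phi^q$ for every $q>0$.
- **(E2)** If $\Delta\phi\le0$, then $\operatorname{avg}_{B_R}\phi\le C\inf_{B_R}\phi$.
- **(E3)** $\sup_{B_R}\phi\le C\big(\inf_{B_R}\phi+R^2\sup_{\mathbb R^n}|\Delta\phi|\big)$.

Write $f=(y,t)$, and put $u=(y+t)/\sqrt2$ and $v=(y-t)/\sqrt2$. The ambient metric is $dx^2+2\,du\,dv$. Let $E=1+Du\cdot Dv$. The eigenvalues of $g$ are $E\pm|Du||Dv|$, together with $n-2$ ones. Hence
$$W^2=E^2-|Du|^2|Dv|^2,\qquad E,W\in[\Lambda^{-1},\Lambda].$$
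Define
$$a=\frac{|Dv|^2}{E+W},\qquad b=\frac{|Du|^2}{E+W}.$$
Then
$$a|Du|^2=b|Dv|^2=E-W,\qquad ab=\frac{E-W}{E+W}\le1-\Lambda^{-2}. \tag{5.1}$$

**Step 1. For an integer $p\ge1+\Lambda^3$, the functions $a^p$ and $b^p$ are subharmonic.**

In the coordinates $(x,u,v)$ put
$$\ell_+=(aDu-Dv,\ 1,\ -a),\qquad\ell_-=\kappa\,(bDv-Du,\ -b,\ 1),\qquad\kappa=\frac{E+W}{2W^2}.$$
These vectors are normal to $M$. By (5.1) they are null and satisfy $\langle\ell_+,\ell_-\rangle=1$.

For $e=\partial_v$ we have $(F_+,F_-)=(1,-\kappa b)$ and $e^T=\nabla u$. For $e=-\partial_u$ we have $(F_+,F_-)=(a,-\kappa)$. Apply (3.2) with $U=a$ and $F=1$, and use (3.1) for both functions:
$$\Delta a-2\chi^+(\nabla u,\nabla a)=\kappa(1-ab)|\chi^+|^2=\frac{|\chi^+|^2}W .$$
By Cauchy–Schwarz and (5.1),
$$a\Delta a\ge-aW|\nabla u|^2|\nabla a|^2\ge-\Lambda^3|\nabla a|^2 .$$
So $\Delta a^p\ge0$. Exchanging $u$ and $v$ gives $\Delta b^p\ge0$.

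**Step 2. If $a$ and $b$ are bounded, then $f$ is affine.**

Let $a_*=\sup a$ and $b_*=\sup b$. By (E2), the averages of $a_*^p-a^p$ and $b_*^p-b^p$ over $B_R(0)$ tend to $0$ as $R\to\infty$. So there are points at which both functions are arbitrarily small. By (5.1), $a_*b_*<1$.

The boost $(u,v)\mapsto(\lambda u,v/\lambda)$ preserves $g$ and replaces $(a,b)$ by $(a/\lambda^2,\lambda^2b)$. We may therefore assume $a_*<1$ and $b_*<1$. Then
$$2(1-|Dt|^2)=2E-|Du|^2-|Dv|^2=(E+W)(1-a)(1-b)$$
has a positive lower bound. Since $W$ is bounded, Theorem B shows that $f$ is affine.

**Step 3. If (3) fails, then (1) or (2) holds.**

Write $\delta u=u(x)-u(x')$, and similarly $\delta v$. The quotient in (3) is $2\,\delta u\,\delta v/|x-x'|^2$. It is continuous on the connected set $\{x\ne x'\}$. So if it omits a value, it is bounded above or bounded below. Hence, for a constant $A$ and a fixed sign,
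$$\phi(x)=A|x-x'|^2\pm2\,\delta u\,\delta v\ge0\quad\text{for all }x,x'.$$
Here $\phi(x')=0$, and $\Delta\phi=2A\operatorname{tr}g^{-1}\pm4\langle\nabla u,\nabla v\rangle$ is bounded independently of $x'$. By (E3) on balls centred at $x'$,
$$|\delta u\,\delta v|\le C|x-x'|^2\quad\text{for all }x,x'. \tag{5.2}$$

If $u$ or $v$ is constant, then $g=dx^2$ and the other function is harmonic, so (1) or (2) holds. Assume that neither is constant.

For large $R$, let $x^+,x^-\in\bar B_R(0)$ realize the oscillation $U>0$ of $u$ on this ball. Each $x$ in the ball satisfies $|u(x)-u(x^\pm)|\ge U/2$ for one of the two signs. For that sign, (5.2) gives $|v(x)-v(x^\pm)|\le CR^2/U$. Likewise $|v(x^+)-v(x^-)|\le CR^2/U$. Thus
$$\operatorname{osc}_{B_R}u\cdot\operatorname{osc}_{B_R}v\le CR^2. \tag{5.3}$$

Apply (E1) to $a^p$ with $q=1/p$, and then Caccioppoli's inequality to the harmonic function $v$:
$$\sup_{B_R}a\le C\operatorname{avg}_{B_{2R}}|Dv|^2\le CR^{-2}(\operatorname{osc}_{B_{4R}}v)^2 .$$
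The same holds for $b$ and $u$. By (5.3), $\sup_{B_R}a\cdot\sup_{B_R}b\le C$ for all large $R$. Both factors are nondecreasing in $R$ and eventually positive. So $a$ and $b$ are bounded, and $f$ is affine by Step 2.

In cases (1) and (2) the quotient is bounded, so the three cases are mutually exclusive. ∎

**Proof of Corollary C′.** The gradient bound gives an upper bound for $g$. Together with $\inf W>0$, it also gives a positive lower bound. It excludes case (3) of Theorem C directly, and case (2) by Liouville's theorem. ∎

## 6. Sharpness

Let $\alpha$ be any entire map with $\langle\alpha,\alpha\rangle=r-r^{-1}$, where $r\ge1$, and put $f=\operatorname{Re}\int\alpha\,dz$. The function $W$ defined by (2.1) is at least $1/r$, by the argument in Section 2. So $f$ is a solution.

**The possible ranges.** Let $m\ge3$, $0<p<q<\infty$ and $pq\ge1$. In case (2) of Theorem A take
$$r=q,\qquad\langle\xi,\xi\rangle=p-1/q,\qquad-2\langle\ell_1,\ell_2\rangle=q-p .$$
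Then $W$ has range $[p,q]$. These are essentially the examples of [MWY, Proposition 5.1]. Together with Theorem A, this shows that for $m\ge3$ a pair $0<p<q<\infty$ equals $(\inf W,\sup W)$ for some surface if and only if $pq\ge1$.

**Corollary A′ fails under the hypothesis $\limsup_{|x|\to\infty}W\le1$.** Let $\sigma=e^{2\pi i/3}$ and $y_k(z)=\sigma^k\operatorname{Ai}(\sigma^kz)$, where $\operatorname{Ai}$ is the Airy function. Take $r=1$, $m=3$ and
$$\alpha=(y_0^2-y_1^2,\ 2y_0y_1,\ y_0^2+y_1^2).$$
By (2.2), $W=1+4J^2$, where $J=\operatorname{Im}(y_0\bar y_1)$. The classical identity $y_0+y_1+y_2=0$ gives
$$J(\sigma z)=\operatorname{Im}(y_1\bar y_2)(z)=J(z).$$
Uniformly for $|\arg z|\le2\pi/3$, we have the classical asymptotic formula
$$\operatorname{Ai}(z)\sim\frac{\exp(-\frac23z^{3/2})}{2\sqrt\pi\,z^{1/4}} .$$
On the sector $-2\pi/3\le\arg z\le0$ we have $(\sigma z)^{3/2}=-z^{3/2}$, so $|y_0y_1|=O(|z|^{-1/2})$ there. By symmetry, $W=1+O(|x|^{-1})$ on the whole plane. But $J(0)\ne0$, so $W$ is nonconstant. Thus $W\to1$ at infinity, although $f$ is neither affine nor of null type.

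**For $n\ge3$, pinching of $W$ is not enough.** Let $M_0\subset\mathbb R^4_1$ be a non-flat graph whose area element $W_0$ has range $[1/r,r]$. Consider $M_0\times\mathbb R^{n-2}$. A boost of rapidity $\theta$ in the $(x_3,t)$-plane turns it into an entire graph with $W=W_0/\cosh\theta$. A rotation through $\theta\in[0,\pi/2)$ in the $(x_3,y)$-plane gives an entire graph with $W=W_0/\cos\theta$. So every interval $[p,q]$ with $0<p<q$ is the range of $W$ for a non-flat solution $\mathbb R^n\to\mathbb R^2_1$.

In particular, the factor $1-|Dt|^2$ in Theorem B and the gradient bound in Corollary C′ cannot be omitted. The minimal graphs of [BDG] show that the upper bound on $g$ in Theorem C cannot be omitted for $n\ge8$. I do not know whether the hypothesis $\inf W>0$ in Corollary C′ is necessary.
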